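\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dB}{\mathrm{d}_{\mathrm{B}}}

\begin{document}

\title[Bound sets for $\phi$-Laplacian systems]{A finite-dimensional proof of the bound set theorem for $\phi$-Laplacian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34B15, 34C25, 47H11}
\keywords{Periodic solutions, bound sets, $\phi$-Laplacian operators, Brouwer degree, Euler polygons}

\begin{abstract}
We give a short proof of the theorem of Feltrin and Zanolin on bounding functions for periodic $\phi$-Laplacian systems, under the original hypotheses. The equation is replaced by a difference scheme with a prime number $p$ of steps, and the Brouwer degree of the scheme is computed modulo $p$. No degree in function spaces and no continuation theorem is assumed. We also recover the extension of the Hartman--Knobloch theorem to sublevel sets, without first proving that their components are convex.
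\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the periodic boundary value problem
\begin{equation}\label{eq-main}
(\phi(x'))'=f(t,x,x'),\qquad x(0)=x(T),\quad x'(0)=x'(T),
\end{equation}
where $f$ is continuous and $\phi$ is a homeomorphism of $\R^n$ onto itself with $\phi(0)=0$.

For $\phi(\xi)=\xi$, a classical theorem gives a solution in a ball when $f$ is repulsive on its boundary and has suitable growth in $x'$. It is due to Hartman \cite{Ha} for the two-point problem and to Knobloch \cite{Kn} for the periodic one. Bebernes \cite{Be} and Mawhin \cite{Ma74} passed from balls to domains described by bounding functions, and the method became the theory of bound sets \cite{GaMa}. The operators $\phi(\xi)=\|\xi\|^{q-2}\xi$, $q>1$, were treated in \cite{Ma00,MaUr}. Finally, Feltrin and Zanolin \cite[Theorem~2.5]{FZ} proved a bounding function theorem for all $\phi$ such that $\phi(\xi)$ is a positive multiple of $\xi$. In their result $f$ is deformed to an autonomous field $f_0$, and the topological hypothesis is that $f_0(\cdot,0)$ has nonzero Brouwer degree on the domain.

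The proof in \cite{FZ} quotes a continuation theorem of Man\'asevich and Mawhin \cite{MaMa}, in the form obtained in \cite{FZ17} by coincidence degree theory. Its difficult point is that the autonomous equation may have nonconstant $T$-periodic solutions, about which nothing is assumed, and these must be shown not to affect the degree. This was done by Capietto, Mawhin and Zanolin \cite{CMZ} by means of the Kupka--Smale theorem, and by Bartsch and Mawhin \cite{BaMa} by means of the degree of $S^1$-equivariant operators. The recent extension \cite{BeFe} is also set in the framework of coincidence degree.

Our purpose is to replace this whole chain by an argument in finite dimension. We discretize \eqref{eq-main} with $p$ equal steps. If there is no solution, the scheme has degree zero for all large $p$. For the autonomous equation the scheme commutes with the cyclic shift of the nodes. When $p$ is prime, its nonconstant zeros therefore occur in groups of $p$, while the constant ones are the zeros of $f_0(\cdot,0)$. So the degree of $f_0(\cdot,0)$ is divisible by every large prime and must vanish. Besides the basic properties of the Brouwer degree, this uses only the theorems of Weierstrass, Sard and Ascoli--Arzel\`a.

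The ingredients have a history. The use of invariance under time translations is the idea of \cite{BaMa}. The congruence in Lemma~\ref{lem-p} is classical, as is its use for large primes; see \cite{KrZa,KuBa}, and \cite{St} for the related mod $p$ theorem on iterates. We prove it in full, by the usual general position method. The Brouwer degree has been applied to discrete $\phi$-Laplacians in \cite{BeTh,BeGh}. The elementary tangency argument of Lemma~\ref{lem-bf}, and the homotopies and derivative bound of Section~\ref{sec-3}, are taken from \cite{FZ}. Our contribution is the route through a scheme with a prime number of steps, which we have not found in the literature on this problem.

The paper is organized as follows. Section~\ref{sec-2} contains the complete proof of the main result, Theorem~\ref{th-main}, followed by its variant for the averaged field. In Section~\ref{sec-3} we deduce the Hartman--Knobloch theorem for convex sets and for sublevel sets. The degree needed in the latter case is computed in Appendix~\ref{app}.

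We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean inner product and norm, $B(u,r)$ and $B[u,r]$ for open and closed balls, and $\|\cdot\|_\infty$ for the supremum norm on $[0,T]$. The gradient and the Hessian of $V$ are $V'$ and $V''$. For the Brouwer degree $\dB$ we use the existence, homotopy and additivity properties, the formula as a sum of signs of Jacobians at a regular value, and the reduction property (see \cite{De}). The last one says that $\dB(H,\Omega,0)=\dB(H|_\Delta,\Omega\cap\Delta,0)$ if $H\neq0$ on $\partial\Omega$ and $\mathrm{Id}-H$ maps $\overline\Omega$ into a linear subspace $\Delta$.

\section{Main results}\label{sec-2}

Let $\phi$ be a homeomorphism of $\R^n$ onto itself with $\phi(0)=0$. Let $F\colon[0,T]\times\R^n\times\R^n\times[0,1]\to\R^n$ be continuous, with
\[
F(t,x,y;1)=f(t,x,y),\qquad F(t,x,y;0)=f_0(x,y).
\]
We consider the problems
\begin{equation}\tag{$P_\lambda$}
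(\phi(x'))'=F(t,x,x';\lambda),\qquad x(0)=x(T),\quad x'(0)=x'(T).
\end{equation}
Solutions are understood to have both $x$ and $\phi(x')$ of class $\mathcal C^1$ on $[0,T]$.

We begin with the only topological fact we need. For a prime $p$, let $E:=(\R^n)^p$ and let
\[
\sigma(x_0,\dots,x_{p-1}):=(x_1,\dots,x_{p-1},x_0).
\]
The map $\sigma$ is orthogonal, and its fixed points form the diagonal $\Delta$. A map commuting with $\sigma$ sends $\Delta$ into itself. Since $p$ is prime, the points $x,\sigma x,\dots,\sigma^{p-1}x$ are distinct whenever $x\notin\Delta$.

\begin{lemma}\label{lem-p}
Let $\Omega\subseteq E$ be open and bounded, with $\sigma\Omega=\Omega$. Let $H\colon E\to E$ be a continuous map which commutes with $\sigma$ and has no zeros on $\partial\Omega$. Then
\[
\dB(H,\Omega,0)\equiv\dB(H|_\Delta,\Omega\cap\Delta,0)\pmod p .
\]
\end{lemma}

\begin{proof}
\textit{Step~1. The diagonal.} Write $x=c+w$ with $c\in\Delta$ and $w\in\Delta^\perp$. For $\delta>0$ set
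\[
r(x):=x-\frac{\delta\,w}{\max\{\delta,\|w\|\}},\qquad \tilde H(x):=H(r(x))+x-r(x).
\]
Both maps commute with $\sigma$, and $\|r(x)-x\|\le\delta$. Fix $\delta$ so small that $\tilde H$ has no zeros on $\partial\Omega$ and has the same degree as $H$. For $\|w\|\le\delta$ we have $r(x)=c$, hence $\tilde H(x)=H(c)+w$ with $H(c)\in\Delta$. In particular $\tilde H\neq0$ where $\|w\|=\delta$. By additivity, and by the reduction property on $\Omega\cap\{\|w\|<\delta\}$,
\[
\dB(H,\Omega,0)=\dB(H|_\Delta,\Omega\cap\Delta,0)+\dB(\tilde H,U,0),\qquad U:=\Omega\cap\{\|w\|>\delta\}.
\]

\textit{Step~2. The remaining term is a multiple of $p$.} We may assume $U\neq\emptyset$. Let $\mathcal P$ be the finite-dimensional space of polynomial maps $E\to E$ of degree at most $m$ which commute with $\sigma$. For large $m\ge p$, the open set
\[
\mathcal O:=\bigl\{Q\in\mathcal P\colon \max\nolimits_{\overline U}\|Q-\tilde H\|<\min\nolimits_{\partial U}\|\tilde H\|\bigr\}
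\]
is nonempty. Indeed, approximate $\tilde H$ on $\overline U$ by a polynomial map $Q$ and pass to $\frac1p\sum_{k=0}^{p-1}\sigma^{-k}Q\sigma^k$, which does not increase the error. Every $Q\in\mathcal O$ satisfies $\dB(Q,U,0)=\dB(\tilde H,U,0)$.

For each $x\in U$ the evaluation map $Q\mapsto Q(x)$ sends $\mathcal P$ onto $E$. To see this, take a product $\ell$ of $p-1$ real affine functions with $\ell(x)=1$ and $\ell(\sigma^kx)=0$ for $0<k<p$. Given $e\in E$, the map $z\mapsto\sum_{k=0}^{p-1}\ell(\sigma^kz)\,\sigma^{-k}e$ belongs to $\mathcal P$ and takes the value $e$ at $x$. It follows that
\[
Z:=\{(x,Q)\in U\times\mathcal P\colon Q(x)=0\}
\]
is a smooth manifold of the same dimension as $\mathcal P$. Its tangent space at $(x,Q)$ is $\{(\xi,S)\colon Q'(x)\xi+S(x)=0\}$, so the projection $Z\to\mathcal P$ is regular at $(x,Q)$ exactly when $Q'(x)$ is invertible.

By Sard's theorem, some $Q\in\mathcal O$ is a regular value of this projection. Then $\dB(Q,U,0)$ is the sum of $\operatorname{sign}\det Q'(x)$ over the finitely many zeros of $Q$ in $U$. These split into $\sigma$-orbits of $p$ points each. The sign is constant on every orbit, because $Q'(\sigma x)=\sigma Q'(x)\sigma^{-1}$.
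\end{proof}

We can now prove the continuation principle. It is the case of \cite[Theorem~4.1]{MaMa} and \cite[Theorem~4.6]{FZ17} that the bound set method requires.

\begin{theorem}\label{th-cont}
Let $G\subseteq\R^n$ be open and bounded, and let $R>0$. Assume that
\begin{itemize}[leftmargin=34pt]
\item[$(\mathrm H_R)$] for $0\le\lambda<1$, every solution of $(P_\lambda)$ with values in $\overline G$ and $\|x'\|_\infty\le R$ has values in $G$ and satisfies $\|x'\|_\infty<R$;
\item[$(\mathrm H_D)$] $\dB(f_0(\cdot,0),G,0)\neq0$.
\end{itemize}
Then \eqref{eq-main} has a solution with values in $\overline G$.
\end{theorem}

\begin{proof}
Suppose that it has none. For a prime $p$, put $h:=T/p$ and $t_j:=jh$. For $x\in E$ let $v_j:=(x_{j+1}-x_j)/h$, the indices of $x_j$ and $v_j$ being read modulo $p$. Define
\[
\Omega_p:=\{x\in E\colon x_j\in G\text{ and }\|v_j\|<R\text{ for all }j\}
\]
and $H_\lambda\colon E\to E$ by
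\[
H_\lambda(x)_j:=F(t_j,x_j,v_j;\lambda)-\frac{\phi(v_{j+1})-\phi(v_j)}{h},\qquad j=0,\dots,p-1.
\]

\textit{Step~1. For all large $p$, if $x\in\overline{\Omega_p}$, $\lambda\in[0,1]$ and $H_\lambda(x)=0$, then $x\in\Omega_p$ and $\lambda<1$.}
Otherwise there are counterexamples $(x^p,\lambda_p)$ for infinitely many primes. In terms of $z_j:=(x^p_j,\phi(v^p_j))$, the equation $H_{\lambda_p}(x^p)=0$ is Euler's scheme
\[
z_{j+1}=z_j+h\,g(t_j,z_j;\lambda_p)\quad(0\le j<p),\qquad z_p=z_0,
\]
for the continuous field $g(t,(x,y);\lambda):=\bigl(\phi^{-1}(y),F(t,x,\phi^{-1}(y);\lambda)\bigr)$. Let $z^p(\cdot)$ be the polygon with $z^p(t_j)=z_j$, and let $\tau_p(s)$ be the last node not exceeding $s$. Then
\[
z^p(t)=z^p(0)+\int_0^t g\bigl(\tau_p(s),z^p(\tau_p(s));\lambda_p\bigr)\,\mathrm ds .
\]
All vertices lie in the compact set $C:=\overline G\times\phi(B[0,R])$, so the polygons are uniformly bounded and uniformly Lipschitz. Along a subsequence, $\lambda_p\to\lambda$ and $z^p\to z=(x,y)$ uniformly. The limit has values in $C$ and satisfies $z'=g(t,z;\lambda)$ and $z(0)=z(T)$. Thus $y=\phi(x')$, and $x$ solves $(P_\lambda)$ with values in $\overline G$ and $\|x'\|_\infty\le R$.

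By our supposition, $\lambda<1$. By $(\mathrm H_R)$, the compact set $z([0,T])$ then lies in the open set $G\times\phi(B(0,R))$. Hence $\lambda_p<1$ and $x^p\in\Omega_p$ far enough along the subsequence, contrary to the choice of $(x^p,\lambda_p)$.

\textit{Step~2. Conclusion.} For all large primes $p$, Step~1 gives
\[
\dB(H_0,\Omega_p,0)=\dB(H_1,\Omega_p,0)=0 .
\]
The set $\Omega_p$ is $\sigma$-invariant, and $H_0$ commutes with $\sigma$ because $f_0$ does not depend on $t$. If $\Delta$ is identified with $\R^n$, then $\Omega_p\cap\Delta=G$ and $H_0|_\Delta=f_0(\cdot,0)$. By Lemma~\ref{lem-p}, every large prime divides $\dB(f_0(\cdot,0),G,0)$. This contradicts $(\mathrm H_D)$.
\end{proof}

In the rest of the paper we assume, as in \cite{FZ}, that the homeomorphism $\phi$ has the form
\begin{equation}\label{eq-A}
\phi(0)=0,\qquad \phi(\xi)=A(\xi)\xi\quad\text{with }A(\xi)>0\text{ for }\xi\neq0 .
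\end{equation}

\begin{definition}
Let $G\subseteq\R^n$ be open and bounded. A family $(V_u)_{u\in\partial G}$ is a \emph{set of bounding functions} for $G$ if each $V_u$ is a real function on a ball $B(u,r_u)$, with $V_u(u)=0$ and $V_u\le0$ on $\overline G\cap B(u,r_u)$.
\end{definition}

\begin{lemma}\label{lem-bf}
Let $(V_u)_{u\in\partial G}$ be bounding functions of class $\mathcal C^2$ for $G$, and fix $\lambda$. Suppose that
\begin{equation}\label{eq-V}
\langle V_u''(u)y,\phi(y)\rangle+\langle V_u'(u),F(t,u,y;\lambda)\rangle>0
\end{equation}
for all $u\in\partial G$, $t\in[0,T]$ and $y\in\R^n$ with $\langle V_u'(u),y\rangle=0$. Then every solution of $(P_\lambda)$ with values in $\overline G$ has values in $G$.
\end{lemma}

\begin{proof}
Extend the solution to a $T$-periodic $\mathcal C^1$ function, and suppose that $u:=x(t_0)\in\partial G$ with $0\le t_0<T$. Near $t_0$ set
\[
v(t):=V_u(x(t)),\qquad w(t):=\langle V_u'(x(t)),\phi(x'(t))\rangle .
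\]
By \eqref{eq-A}, $w$ and $v'$ have the same sign at each point. Since $v$ has a local maximum at $t_0$, we get $v'(t_0)=w(t_0)=0$. So $y:=x'(t_0)$ is orthogonal to $V_u'(u)$. The right derivative of $w$ at $t_0$ is the left-hand side of \eqref{eq-V} with $t=t_0$, and is therefore positive. Thus $w>0$, and with it $v'>0$, just after $t_0$. This is impossible at a local maximum of $v$.
\end{proof}

The main result, \cite[Theorem~2.5]{FZ}, follows at once.

\begin{theorem}\label{th-main}
Let $\phi$ be a homeomorphism of $\R^n$ of the form \eqref{eq-A}, let $F$ be as above, and let $G\subseteq\R^n$ be open and bounded. Assume that
\begin{itemize}[leftmargin=34pt]
\item[$(\mathrm H_N)$] there is $K>0$ such that, for $0\le\lambda<1$, every solution of $(P_\lambda)$ with values in $\overline G$ satisfies $\|x'\|_\infty\le K$;
\item[$(\mathrm H_V)$] $G$ has bounding functions of class $\mathcal C^2$ which satisfy the hypothesis of Lemma~\ref{lem-bf} for each $0\le\lambda<1$;
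\item[$(\mathrm H_D)$] $\dB(f_0(\cdot,0),G,0)\neq0$.
\end{itemize}
Then \eqref{eq-main} has a solution with values in $\overline G$.
\end{theorem}

\begin{proof}
By $(\mathrm H_N)$ and Lemma~\ref{lem-bf}, condition $(\mathrm H_R)$ holds with $R=K+1$. Apply Theorem~\ref{th-cont}.
\end{proof}

\begin{remark}
Condition \eqref{eq-A} is a standing assumption in the relevant part of \cite{FZ}, and it cannot be omitted. Take $n=1$, $T=2\pi$, $\phi(\xi)=-\xi$, $F=x+\lambda\sin t$, $G={]-2,2[}$ and $V_{\pm2}(x)=\pm x-2$. The three hypotheses hold, but $-x''=x+\sin t$ has no $2\pi$-periodic solution. On the other hand, Theorem~\ref{th-cont} does not use \eqref{eq-A}. With $R=K+1$ it contains the abstract bound set result \cite[Theorem~2.3]{FZ}.\hfill$\lhd$
\end{remark}

The variant \cite[Theorem~2.6]{FZ} needs no second continuation theorem. Put $f^\#(x):=\frac1T\int_0^Tf(t,x,0)\,\mathrm dt$.

\begin{theorem}
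Let $G\subseteq\R^n$ be open and bounded. Suppose that $(\mathrm H_N)$ and $(\mathrm H_V)$ hold with $\lambda f$ in place of $F$ and with $\lambda$ restricted to $0<\lambda<1$. If $f^\#\neq0$ on $\partial G$ and $\dB(f^\#,G,0)\neq0$, then \eqref{eq-main} has a solution with values in $\overline G$.
\end{theorem}

\begin{proof}
Let $R=K+1$. By Lemma~\ref{lem-bf}, the property in $(\mathrm H_R)$ holds for the right-hand sides $\lambda f$, $0<\lambda<1$. We claim that for small $\varepsilon>0$ it also holds for
\[
\varepsilon\bigl(\mu f(t,x,y)+(1-\mu)f^\#(x)\bigr),\qquad 0\le\mu\le1 .
\]
If not, take counterexamples $x_k$ with $\varepsilon_k\to0$. Then $(\phi(x_k'))'\to0$ uniformly. Along a subsequence, $\phi(x_k')$ and hence $x_k'$ tend uniformly to constants. As $x_k'$ has mean zero, we may assume that $x_k'\to0$ and $x_k\to c\in\overline G$ uniformly. Integrating the equation over $[0,T]$, dividing by $\varepsilon_k$ and passing to the limit gives $f^\#(c)=0$. So $c\in G$, and $x_k$ is not a counterexample for large $k$.

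Now apply Theorem~\ref{th-cont} to the homotopy which goes linearly from $\varepsilon f^\#$ to $\varepsilon f$, and then from $\varepsilon f$ to $f$.
\end{proof}

\section{Applications}\label{sec-3}

We turn to fields independent of $x'$. The next statement combines \cite[Corollaries~3.1 and~3.2]{FZ}.

\begin{corollary}\label{cor}
Let $\phi$ be a homeomorphism of $\R^n$ of the form \eqref{eq-A}, and let $f=f(t,x)$ be continuous. Let $G$ and $(\nu_u)_{u\in\partial G}$ be given in one of the following ways.
\begin{itemize}[leftmargin=28pt]
\item[$(a)$] $G$ is nonempty, open, bounded and convex, and $\nu_u\neq0$ satisfies $\langle x-u,\nu_u\rangle\le0$ for all $x\in G$.
\item[$(b)$] $G=\{V<0\}$ and $\nu_u=V'(u)$, where $V\in\mathcal C^2(\R^n)$, the set $\{V\le0\}$ is nonempty and bounded, and
\begin{equation}\label{eq-C}
V'(u)\neq0,\qquad\langle V''(u)y,y\rangle\ge0\quad\text{for all }y\perp V'(u),
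\end{equation}
whenever $V(u)=0$.
\end{itemize}
If $\langle f(t,u),\nu_u\rangle\ge0$ for all $t\in[0,T]$ and $u\in\partial G$, then \eqref{eq-main} has a solution with values in $\overline G$.
\end{corollary}

\begin{proof}
In case $(a)$, fix $P\in G$ and set $W(x):=x-P$ and $V_u(x):=\langle x-u,\nu_u\rangle$. In case $(b)$, set $W:=V'$ and $V_u:=V$. In both cases $V_u'(u)=\nu_u$ and $\langle W(u),\nu_u\rangle>0$ on $\partial G$. We apply Theorem~\ref{th-main} with
\[
F:=\lambda f+(1-\lambda)W .
\]
The first term of \eqref{eq-V} is nonnegative and, for $\lambda<1$, the second is positive. This gives $(\mathrm H_V)$. Condition $(\mathrm H_D)$ is immediate in case $(a)$, and is Lemma~\ref{lem-deg} in case $(b)$.

For $(\mathrm H_N)$, let $M$ bound $\|F\|$ for $x\in\overline G$. Let $x(\cdot)$ be a solution of $(P_\lambda)$ with values in $\overline G$, and put $y:=\phi(x')$. Given $s$, Rolle's theorem for $t\mapsto\langle x(t),y(s)\rangle$ provides $t_0$ with $x'(t_0)\perp y(s)$. By \eqref{eq-A}, also $y(t_0)\perp y(s)$, and so
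\[
\|y(s)\|\le\|y(s)-y(t_0)\|\le MT .
\]
Hence $x'$ stays in the compact set $\phi^{-1}(B[0,MT])$.
\end{proof}

When $G$ is a ball, Corollary~\ref{cor} is the Hartman--Knobloch theorem for the operators \eqref{eq-A}. When $G$ is a rectangle, it gives the theorem of Poincar\'e--Miranda type \cite[Theorem~3.2]{FZ}.

\appendix

\section{Remarks on the degree of a gradient on a sublevel set}\label{app}

In \cite{FZ} the degree of $V'$ is found by proving that the components of $\{V<0\}$ are convex, through a result of Krantz and Parks \cite{KrPa} or the Tietze--Nakajima theorem. It is enough to know that the degree is not zero. This follows from a classical argument with the Gauss map, which goes back to Hadamard's work on ovaloids.

\begin{lemma}\label{lem-deg}
In case $(b)$ of Corollary~\ref{cor}, we have $\overline G=\{V\le0\}$, $\partial G=\{V=0\}$ and $\dB(V',G,0)\ge1$.
\end{lemma}

\begin{proof}
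The first two assertions hold because $0$ is a regular value of $V$. If $n=1$, then $G$ is a nonempty finite union of intervals, each contributing $1$ to the degree.

Let $n\ge2$. The outer unit normal to the compact hypersurface $\partial G$ is the $\mathcal C^1$ map $N:=V'/\|V'\|$. By the standard boundary description of the Brouwer degree (cf.\ \cite[\S6]{Mi}), $\dB(V',G,0)$ is the degree of $N\colon\partial G\to\mathbb S^{n-1}$. It thus equals
\[
\sum_{N(u)=\omega}\operatorname{sign}\det\mathrm dN_u
\]
for any regular value $\omega$, and such a value exists by Sard's theorem. Here $\mathrm dN_u$ is the symmetric operator on $V'(u)^\perp$ with quadratic form $\langle V''(u)y,y\rangle/\|V'(u)\|$. By \eqref{eq-C}, every term of the sum is $+1$. The sum is not empty, since $N(u)=\omega$ at any point $u$ where $\langle\omega,\cdot\rangle$ attains its maximum on $\overline G$.
\end{proof}

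\end{document}
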